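\documentclass[12pt]{iopart}
\usepackage{iopams}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\artanh}{\mathop{\rm artanh}}
\newcommand{\M}{{\cal M}}
\newcommand{\R}{{\cal R}}
\begin{document}

\title[Quark mass dependence of thermal excitations at order $g^3$]
{Quark mass dependence of hard thermal excitations in QCD at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dispersion relation of a hard quark in a weakly coupled QCD plasma is derived through order $g^3$ for arbitrary mass and momentum. The quarks of the medium may have arbitrary masses and chemical potentials. The correction connects the two known limits, massless quarks and slow heavy quarks. It is gauge independent, reduces to one-dimensional integrals over the gluon screening functions, and is shown to be negative for every state above the chemical potential. At large momenta the squared energy acquires a term $-g^2C_F\,m\,m_\infty/2\pi$, where $m$ is the quark mass and $m_\infty$ the asymptotic gluon mass. This term, linear in $m$, has no one-loop counterpart. It cancels in the quark number density, where the dispersion relation reproduces the ring contribution for all masses.
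\end{abstract}

\maketitle

\section{Introduction}

The thermodynamics of a weakly coupled quark-gluon plasma is dominated by hard excitations, with energies of the order of the temperature $T$. Their thermal masses enter resummed equations of state, emission rates and quasi-particle models. Quark masses comparable with $T$ occur for charm in heavy-ion collisions, at the flavour thresholds of the early universe, and in lattice calculations away from the physical point. It is therefore useful to know the dispersion relations as functions of $m/T$.

At order $g^2$ in the coupling this dependence is known. The mass shift of a massive fermion goes back to work on QED \cite{DHR} and was studied for quarks in \cite{Seibert,CGV}. Seipt, Bluhm and K\"ampfer \cite{SBK} surveyed the one-loop quark and gluon branches and gave the asymptotic masses as functions of $m/T$. They observed that the asymptotic quark dispersion relation has no term linear in $m$, although quasi-particle models use one. They estimated higher orders by means of gap equations.

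The first correction is of order $g^3$ and is caused by soft gluons. For massless partons, Blaizot, Iancu and Rebhan \cite{BIR} obtained its momentum average from thermodynamics (see also \cite{BIRR}), and Caron-Huot \cite{CH} showed that it is momentum independent. Work on still higher orders \cite{GMSS,Ekstedt} has concentrated on massless particles. For an infinitely heavy quark at rest the correction is Salpeter's shift \cite{Salpeter}. Chesler, Gynther and Vuorinen \cite{CGV} added the term quadratic in the velocity, for $m\gg T$ and a massless medium. Finite-mass effects for a non-relativistic quark were studied numerically in \cite{BBFG}, and velocity dependent screening appears in studies of moving bound states \cite{ChuMatsui,EMS}. To our knowledge, the order $g^3$ has not been determined for $m\sim T$, nor for a massive quark at general velocity.

Here we determine it for all masses and velocities. The result is equation (\ref{main}). We work in hard thermal loop (HTL) resummed perturbation theory \cite{BP} and expand in $g$ at fixed ratios of momentum, masses and chemical potentials to $T$. Soft collective modes, such as the plasmino, are not treated.

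Section \ref{sec:gluon} prepares the soft gluon propagator in a medium with massive quarks. Section \ref{sec:quark} derives the quark dispersion relation and its limits. Section \ref{sec:gauge} shows gauge independence and rederives the recoil term by a second method, and section \ref{sec:summary} summarizes. The appendices contain the power counting, the proof of the sign of the correction, and a thermodynamic check.

\section{Soft gluons in a medium with massive quarks}\label{sec:gluon}

The gauge group is SU($N_c$), with $C_F=(N_c^2-1)/2N_c$. Flavour $f$ has pole mass $m_f$, chemical potential $\mu_f$ and energy $\epsilon_f=(p^2+m_f^2)^{1/2}$. We write $\int_{\bf p}=\int d^3p/(2\pi)^3$ and denote the Bose and Fermi functions by $n_B$ and $n_F$.

\subsection{Gluon self-energy}

The medium enters through the Debye mass $m_D$ and a probability distribution of constituent speeds $u$. Both are defined by
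\begin{equation}
\fl m_D^2\langle h(u)\rangle=-g^2\int_{\bf p}\Big[2N_c\,n_B'(p)\,h(1)
+\sum_{f,\pm}n_F'(\epsilon_f\mp\mu_f)\,h(p/\epsilon_f)\Big],
\qquad \langle1\rangle=1 .
\label{speed}
\end{equation}
For a gluon of soft frequency $\nu$ and momentum $q$, the leading self-energies depend only on $x=\nu/q$. They have the standard kinetic-theory form \cite{BraatenSegel}
\begin{equation}
\Pi_L(x)=m_D^2\langle \ell(x/u)\rangle,\qquad
\Pi_T(x)=\frac13m_D^2\langle u^2\tau(x/u)\rangle,
\label{Pi}
\end{equation}
\begin{equation}
\ell(y)=\int_0^1\frac{s^2\,ds}{s^2-y^2},\qquad
\tau(y)=\frac32\int_0^1\frac{y^2(1-s^2)\,ds}{y^2-s^2}.
\label{ltau}
\end{equation}
For real $y>1$ one has $\ell<0$ and $1\le\tau\le3/2$. For $0<y<1$ the retarded values are
\begin{equation}
\fl \ell=1-y\artanh y+\frac{i\pi y}{2},\qquad
\tau=\frac32\big[y^2+y(1-y^2)\artanh y\big]-\frac{3\pi i}{4}y(1-y^2).
\label{boundary}
\end{equation}
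The gluon plasma frequency and the asymptotic gluon mass are
\begin{equation}
\fl \omega_{pl}^2=\frac13m_D^2\langle u^2\rangle,\qquad
m_\infty^2=\Pi_T(1)=g^2\int_{\bf p}\Big[2N_c\frac{n_B(p)}{p}
+\sum_{f,\pm}\frac{n_F(\epsilon_f\mp\mu_f)}{\epsilon_f}\Big].
\end{equation}
At $\mu_f=0$ these are the order $g^2$ expressions of \cite{SBK}. The massless relation $m_D^2=2m_\infty^2$ does not hold in general.

\subsection{Screening functions and a sum rule}

In Coulomb gauge the retarded propagators are
\begin{equation}
\fl D_L=\frac{1}{q^2+\kappa_L^2},\qquad
D_T=\frac{1}{(1-x^2)(q^2+\kappa_T^2)},\qquad
\kappa_L^2=\Pi_L,\qquad \kappa_T^2=\frac{\Pi_T}{1-x^2}.
\end{equation}
We define the screening functions
\begin{equation}
\lambda_{L}(x)=\Re\sqrt{\Pi_L(x)},\qquad
\lambda_T(x)=\Re\sqrt{\frac{\Pi_T(x)}{1-x^2}}
\label{lambda}
\end{equation}
with the principal root. They are even and non-negative. Let $\delta D$ denote a dressed propagator minus the free one. An elementary integration gives
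\begin{equation}
\fl \int_0^\infty\frac{q^2dq}{2\pi^2}\,\Re\delta D_L=-\frac{\lambda_L(x)}{4\pi},\qquad
\int_0^\infty\frac{q^2dq}{2\pi^2}\,(1-x^2)\,\Re\delta D_T=-\frac{\lambda_T(x)}{4\pi}
\label{radial}
\end{equation}
at fixed $|x|<1$. At zero frequency $\lambda_L=m_D$ and $\delta D_T=0$.

Neither $\kappa_L^2$ nor $\kappa_T^2$ takes a value in $(-\infty,0]$ when $\Im x>0$. Indeed, by (\ref{ltau}), $\Pi_L$ and $-\Pi_T/x^2$ are positive superpositions of the functions $1/(\sigma^2-x^2)$ with $0\le\sigma\le1$. For $q^2\geq0$, the expressions $q^2+\Pi_L$ and $q^2-q^2/x^2-\Pi_T/x^2$ are therefore non-real if $x^2$ is non-real, and positive if $x^2<0$. So they cannot vanish.

It follows that $\kappa_L$ and $\kappa_T$ are analytic in the upper half plane. Both behave as $i\omega_{pl}/x$ at infinity, are imaginary for real $|x|>1$, and are integrable at $x=\pm1$. Closing the real axis by a large semicircle yields the sum rule
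\begin{equation}
\int_0^1\lambda_L\,dx=\int_0^1\lambda_T\,dx=\frac{\pi}{2}\,\omega_{pl}.
\label{sumrule}
\end{equation}

\subsection{Static and light-cone limits}

The density of speeds in (\ref{speed}) is $O(u^2)$ at small $u$, so $\langle u^{-2}\rangle$ exists. Expanding (\ref{boundary}) for $x\to0^+$ gives
\begin{equation}
\fl \lambda_L=m_D\Big[1-\frac{\eta}{2}x^2+O(x^3)\Big],\qquad
\lambda_T=m_D\sqrt{\frac{\pi\langle u\rangle x}{8}}\,\big[1+O(x)\big],
\label{smallx}
\end{equation}
where
\begin{equation}
\eta=\langle u^{-2}\rangle-\frac{\pi^2}{16}\langle u^{-1}\rangle^2>0 .
\end{equation}
A massless medium has $\eta=1-\pi^2/16$. Near the light cone, $\Pi_T$ differs from $m_\infty^2$ by $O(m_D^2(1-x)\ln(1-x))$, and hence
\begin{equation}
\lambda_T=\frac{m_\infty}{\sqrt{1-x^2}}+O\big(m_D\sqrt{1-x}\,\ln(1-x)\big).
\label{largex}
\end{equation}
The longitudinal function stays bounded: $\lambda_L\le m_D$ for all $x$ (Appendix B).

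\section{Quark excitations through order $g^3$}\label{sec:quark}

Consider a quark of mass $m$, chemical potential $\mu$ and momentum $k$, and put
\begin{equation}
E=\sqrt{k^2+m^2},\qquad v=k/E .
\end{equation}
The energy $E$ is hard, but either $k$ or $m$ may vanish. Antiquarks follow from $\mu\to-\mu$.

\subsection{Quark self-energy}

A coloured excitation has a width of order $g^2T$, logarithmically enhanced if it moves, and its propagator need not have a simple pole \cite{Pisarski,BI}. We therefore define its energy $\omega$ by the phase $e^{-i\omega t}$ of the retarded propagator at times of the order of the lifetime. Appendix A shows that, through order $g^3$,
\begin{equation}
\omega=E+\Re\Sigma ,
\label{def}
\end{equation}
where $\Sigma$ is the on-shell, positive-energy projection of the one-loop self-energy with a dressed gluon line. The quark line and the vertices remain bare. We write $\omega^2=E^2+\delta_2+\delta_3+\ldots$, with $\delta_n$ of order $g^n$.

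The free gluon propagator gives the known result \cite{DHR,CGV}
\begin{equation}
\fl \delta_2=g^2C_F\bigg\{\frac{T^2}{6}+\int_{\bf p}\frac{1}{\epsilon}
\bigg[n_F(\epsilon-\mu)\frac{K\cdot P-2m^2}{K\cdot P-m^2}
+n_F(\epsilon+\mu)\frac{K\cdot P+2m^2}{K\cdot P+m^2}\bigg]\bigg\},
\label{delta2}
\end{equation}
where $K=(E,{\bf k})$, $P=(\epsilon,{\bf p})$ and $\epsilon=\sqrt{p^2+m^2}$. We need the remainder $\delta\Sigma$, in which the gluon propagator is $\delta D$.

Take first an intermediate quark of positive energy and momentum ${\bf p}={\bf k}-{\bf q}$. The interaction is
\begin{equation}
V(\nu)=g^2C_F\big[N_L\,\delta D_L(\nu,q)-N_T\,\delta D_T(\nu,q)\big],
\end{equation}
with the spin-averaged squared vertices
\begin{equation}
N_L=\frac{E\epsilon+{\bf k}\cdot{\bf p}+m^2}{2E\epsilon},\qquad
N_T=\frac{k_\perp^2+K\cdot P-m^2}{E\epsilon}.
\end{equation}
Here $k_\perp$ is the component of ${\bf k}$ transverse to ${\bf q}$. With the energy transfer $\Delta=E-\epsilon$, the Matsubara sum gives
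\begin{equation}
\fl \delta\Sigma=\int_{\bf p}\int_{-\infty}^\infty\frac{d\nu}{\pi}\,
\frac{\Im V(\nu)}{\nu-\Delta-i0}
\Big[\frac12\coth\frac{\nu}{2T}+\frac12\tanh\frac{\epsilon-\mu}{2T}\Big].
\label{spectral}
\end{equation}
This is the relativistic form of the $GW$ self-energy of an electron gas \cite{Hedin}. We insert $\frac12\coth(\nu/2T)=T\sum_n(\nu-i\nu_n)^{-1}$, with $\nu_n=2\pi nT$. Partial fractions and the dispersion relation for $V$ then give
\begin{equation}
\fl \Re\delta\Sigma=\int_{\bf p}\bigg[\frac12\tanh\frac{\epsilon-\mu}{2T}\,\Re V(\Delta)
+T\sum_n\frac{\Re V(\Delta)-V(i\nu_n)}{\Delta-i\nu_n}\bigg].
\label{modes}
\end{equation}

Only $n=0$ contributes to the sum at order $g^3$. For $n\ne0$, $V(i\nu_n)$ is evaluated at a hard frequency, where it can be expanded in the coupling and starts at $g^4$. The coefficient of $\Re V(\Delta)$ from these modes is $\frac12\coth(\Delta/2T)-T/\Delta=O(q/T)$, which costs an extra factor $g$.

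For an intermediate state of negative energy, $\Delta$ becomes $E+\epsilon$, and by completeness the vertices become $1-N_L$ and $2-N_T$. Since $\Delta$ is now hard, only the static term $-TV(0)/\Delta$ contains a soft gluon. It does not contribute at order $g^3$, because $\delta D_T(0,q)=0$ and $1-N_L=O(q^2/E^2)$.

\subsection{Quark dispersion relation}

The $n=0$ term in (\ref{modes}) is superficially of order $g^2T$, so the recoil of the quark must be kept. This is simple in the variables
\begin{equation}
x=\frac{\Delta}{q},\qquad \bar E=\frac{E+\epsilon}{2}=E-\frac{qx}{2}.
\end{equation}
The vector $({\bf k}+{\bf p})/2$ has the component $\bar Ex$ along ${\bf q}$. From this one obtains the exact relations
\begin{eqnarray}
\fl \frac{d^3p}{(2\pi)^3}=\frac{\epsilon}{4\pi^2k}\,q^2dq\,dx,\qquad
k_\perp^2=(1-x^2)\Big(\bar E^2-\frac{q^2}{4}\Big)-m^2,\\
\fl E\epsilon N_L=\bar E^2-\frac{q^2}{4},\qquad
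E\epsilon N_T=(1-x^2)\Big(\bar E^2+\frac{q^2}{4}\Big)-m^2 ,
\end{eqnarray}
where the azimuth has been integrated. The integration domain is $k_\perp^2\ge0$. The terms $q^2/4$ are of relative order $g^2$ and can be dropped. Define
\begin{equation}
\fl H=\theta\big(\bar E^2(1-x^2)-m^2\big)\,
\Re\Big\{\bar E^2\,\delta D_L(qx,q)-\big[\bar E^2(1-x^2)-m^2\big]\delta D_T(qx,q)\Big\},
\end{equation}
and let $H_0$ be the same expression with both propagators at zero frequency. Then
\begin{equation}
\fl \Re\delta\Sigma=\frac{g^2C_F}{kE}\int_0^\infty\frac{q^2dq}{4\pi^2}\int_{-1}^1dx
\bigg[\frac H2\tanh\frac{E-\mu}{2T}+\frac{T}{qx}(H-H_0)\bigg]_{\bar E=E-qx/2}.
\label{Hform}
\end{equation}

At fixed $\bar E$, both $H$ and $H_0$ are even in $x$. In the first term we may put $\bar E=E$. In the second term this replacement gives an odd integrand, and thus zero. The next order in $\bar E-E=-qx/2$ cancels the denominator and leaves $-\frac T2\partial_E(H-H_0)$. The derivative acts also on the end points $x=\pm v$.

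The remaining integrands fall like $m_D^2/q^4$ at large $q$, up to a logarithm. Extending the soft approximation to $q=\infty$ therefore causes an error of order $g^2m_D^2/T\sim g^4T$. Every neglected term has at least one further factor $q/T$ or $q/E$ and is of the same order, again up to logarithms.

By (\ref{radial}), the integrals $\int q^2dq\,dx/4\pi^2$ of $H$ and $H_0$ at $\bar E=E$ equal $-kE\M/4\pi$ and $-kEm_D/4\pi$, where
\begin{equation}
\M(v)=\frac1v\int_0^vdx\,\Big[\lambda_L(x)-\frac{v^2-x^2}{1-x^2}\,\lambda_T(x)\Big].
\label{M}
\end{equation}
The recoil term is thus determined by the same function, through
\begin{equation}
\R=\frac1k\frac{d}{dE}\big[kE\,(m_D-\M)\big].
\label{relation}
\end{equation}
The derivative is taken at fixed $m$. Using $dv/dE=(1-v^2)/k$ we find
\begin{equation}
\fl \R(v)=\frac2v\int_0^vdx\,\big[m_D-\lambda_L(x)+\lambda_T(x)\big]
+\frac{1-v^2}{v^2}\big[m_D-\lambda_L(v)\big].
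\label{R}
\end{equation}
Since $\delta_3=2E\,\Re\delta\Sigma$, the dispersion relation through order $g^3$ is
\begin{equation}
\fl \omega^2=k^2+m^2+\delta_2
-\frac{g^2C_F}{4\pi}\bigg[E\tanh\Big(\frac{E-\mu}{2T}\Big)\M(v)+T\,\R(v)\bigg].
\label{main}
\end{equation}
This is our main result. At fixed $v>0$ the omitted terms are of order $g^4$, up to logarithms. The first term in the bracket is the energy of the moving screening cloud, reduced by exchange with identical quarks. The second describes the recoil of the quark in the fluctuating soft field. For $E\sim T$ they are of the same order.

Appendix B proves that, for any masses and chemical potentials in the medium,
\begin{equation}
0<\M(v)<m_D\quad(0<v<1),\qquad \R(v)>0\quad(0\le v\le1).
\label{bounds}
\end{equation}
Hence $\delta_3<0$ whenever $E\geq\mu$. In particular, at $\mu=0$ and weak coupling the order $g^2$ result overestimates the energy of a hard quark for every mass and momentum.

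\subsection{Quark plasma frequency and asymptotic behaviour}

For small velocities, (\ref{smallx}) gives
\begin{eqnarray}
\M=m_D\Big[1-\frac{\eta}{6}v^2-\frac{2}{21}\sqrt{2\pi\langle u\rangle}\,v^{5/2}+O(v^3)\Big],
\label{Msmall}\\
\R=m_D\Big[\frac{\eta}{2}+\frac13\sqrt{2\pi\langle u\rangle v}+O(v)\Big].
\end{eqnarray}
For $m\to\infty$ and a massless medium, the first two terms of (\ref{Msmall}) yield the energy shift
\begin{equation}
-\frac{g^2C_Fm_D}{8\pi}+\frac{g^2C_Fm_D}{48\pi}\Big(1-\frac{\pi^2}{16}\Big)v^2,
\end{equation}
in agreement with \cite{CGV}. For any fixed $m/T>0$, the plasma frequency of the regular quark branch is
\begin{equation}
\fl \omega(k=0)=m+\frac{\delta_2(k=0)}{2m}
-\frac{g^2C_Fm_D}{8\pi}\Big[\tanh\frac{m-\mu}{2T}+\frac{\eta T}{2m}\Big].
\label{rest}
\end{equation}
The half-integer powers of $v$ come from Landau damped magnetic fields. They apply for $v\gg g^{2/3}$. At smaller velocities, and in (\ref{rest}), the estimate of the omitted terms weakens to $g^{10/3}$ (Appendix A).

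For fast quarks we use the sum rule (\ref{sumrule}) to write
\begin{eqnarray}
v\M=\int_v^1(\lambda_T-\lambda_L)\,dx+(1-v^2)\int_0^v\frac{\lambda_T\,dx}{1-x^2},
\label{Mtail}\\
\R=2m_D-\frac2v\int_v^1(\lambda_T-\lambda_L)\,dx
+\frac{1-v^2}{v^2}\big[m_D-\lambda_L(v)\big].
\end{eqnarray}
By (\ref{largex}), each of the two terms in (\ref{Mtail}) equals $m_\infty\sqrt{1-v^2}$ up to $O(m_D(1-v^2))$. Since $\sqrt{1-v^2}=m/E$,
\begin{equation}
\M\simeq2m_\infty\frac mE,\qquad \R\simeq2m_D-2m_\infty\frac mE,
\end{equation}
with errors $O(m_Dm^2/E^2)$. To this accuracy,
\begin{equation}
\delta_3=-\frac{g^2C_F}{2\pi}\Big[Tm_D+m\,m_\infty\Big(\tanh\frac{E-\mu}{2T}-\frac TE\Big)\Big].
\label{linear}
\end{equation}
For $m=0$ and a massless medium this is the result of \cite{BIR,CH}. The identity $\M(1)=0$ is the light-cone cancellation that Caron-Huot inferred from causality \cite{CH}.

At large $k$, the one-loop term (\ref{delta2}) tends to
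\begin{equation}
2M_+^2=g^2C_F\Big[\frac{T^2}{6}+\int_{\bf p}\frac{n_F(\epsilon-\mu)+n_F(\epsilon+\mu)}{\epsilon}\Big],
\end{equation}
which for $\mu=0$ is the asymptotic mass of \cite{SBK}. Its extension to order $g^3$ is
\begin{equation}
\omega^2=k^2+m^2+2M_+^2-\frac{g^2C_F}{2\pi}\big(T\,m_D+m\,m_\infty\big).
\label{asymptotic}
\end{equation}

A term linear in the quark mass therefore does arise in perturbation theory. Compared with the term $+2mM_+$ of the models discussed in \cite{SBK}, it has the opposite sign and two more powers of $g$. It is the hot QCD analogue of the macroscopic mass renormalization known from transition radiation \cite{GT}. The gluons responsible for it have $q\sim m_\infty E/m$, and they are soft if $E/m\ll1/g$. At small but finite coupling, (\ref{asymptotic}) thus applies in the window $T,m,|\mu|\ll k\ll m/g$. For $m\lesssim gT$ the linear term is no larger than the omitted order $g^4$.

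Soft gluons shift the squared masses of hard massless quarks and hard transverse gluons through the same operator, multiplied by the respective Casimir \cite{CH}. The case $m=0$ of (\ref{linear}) therefore also gives
\begin{equation}
\omega_T^2=k^2+m_\infty^2-\frac{g^2N_c}{2\pi}\,Tm_D
\end{equation}
for gluons. The massless form is retained, with the quark masses entering through $m_\infty$ and $m_D$.

These results carry over to QED on setting $C_F=1$, dropping the gluon term in (\ref{speed}) and doubling the fermion term. They can then be compared with the Abelian gap equations of \cite{SBK}. The boson integral in those equations has the expansion $T^2-3Tm_\infty/\pi+\ldots$ and the coefficient $g^2/6$, which gives $\delta_3=-g^2Tm_\infty/2\pi$. Compared with (\ref{asymptotic}), that estimate has $m_\infty$ in place of $m_D$ and lacks the term linear in $m$.

\section{Gauge dependence}\label{sec:gauge}

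The HTL self-energy is transverse and gauge independent \cite{BP}. The dressed propagators in covariant and Coulomb gauges therefore differ only by terms $Q^\alpha X^\beta+X^\alpha Q^\beta$, where $Q=(\nu,{\bf q})$. We show that such terms drop out of both parts of $\delta_3$. As usual, an infrared cutoff is kept until the quark has been put on shell \cite{Rebhan}.

Let $v^\alpha=(1,{\bf v})$. The term containing $\M$ is the real part of the retarded propagator, contracted with $v_\alpha v_\beta$ and integrated over the plane $v\cdot Q=0$. The gauge terms vanish on this plane.

The term containing $\R$ stems from the classical field correlator $G^{\alpha\beta}$, which corresponds to the factor $T/\nu$ in (\ref{spectral}). With the full quark propagator, its contribution to $2E\Sigma$ is
\begin{equation}
\fl g^2C_F\int\frac{d^4Q}{(2\pi)^4}\,G^{\alpha\beta}(Q)\,
\frac{4K_\alpha K_\beta+2(K_\alpha Q_\beta+Q_\alpha K_\beta)-2g_{\alpha\beta}K\cdot Q}
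{2K\cdot Q+Q^2+i0}.
\end{equation}
The correlator is even in $Q$. For soft $Q$, the real part of the leading term of the fraction is odd and drops out. The next term is
\begin{equation}
{\cal T}_{\alpha\beta}=-g_{\alpha\beta}+\frac{v_\alpha Q_\beta+Q_\alpha v_\beta}{v\cdot Q}
-\frac{Q^2v_\alpha v_\beta}{(v\cdot Q)^2},
\end{equation}
with the poles taken as finite parts. It obeys $Q^\alpha{\cal T}_{\alpha\beta}=0$, which establishes gauge independence. For $v=1$ it corresponds to the field-strength operator of \cite{CH}.

This form also gives a second evaluation of $\R$. Put $x=\nu/q$ and $y={\bf v}\cdot{\bf q}/q$. In Coulomb gauge, the subtracted correlators $-(2T/\nu)\,\Im\delta D_L$ and $(2T/\nu)\,\Im\delta D_T$ are multiplied by
\begin{equation}
{\cal T}_L=\frac{1-y^2}{(x-y)^2},\qquad
{\cal T}_T=2+\frac{(1-x^2)(v^2-y^2)}{(x-y)^2},
\end{equation}
respectively. The constant $2$ gives a multiple of $\delta D_T(0,q)=0$. For $F=\delta D_L$ or $F=(1-x^2)\delta D_T$, the dispersion relation implies
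\begin{equation}
\int\frac{dx}{\pi}\frac{\Im F(x)}{x(x-y)^2}=\frac{\partial}{\partial y}\frac{\Re F(y)-F(0)}{y}.
\end{equation}
We average over $-v\le y\le v$, integrate by parts in $y$, and use (\ref{radial}). In units of $-g^2C_FT/4\pi$, the longitudinal and transverse contributions are
\begin{equation}
\fl \frac{1-v^2}{v^2}\big[m_D-\lambda_L(v)\big]+\frac2v\int_0^v(m_D-\lambda_L)\,dy
\qquad\mbox{and}\qquad \frac2v\int_0^v\lambda_T\,dy .
\end{equation}
Their sum is (\ref{R}). This calculation can also be done directly at $v=0$. There it gives $-\lambda_L''(0)/2=\eta m_D/2$, confirming (\ref{rest}).

\section{Summary}\label{sec:summary}

We have obtained the dispersion relation (\ref{main}) of hard quarks through order $g^3$, with its full dependence on momentum, quark masses and chemical potentials. A single function of the velocity, $\M(v)$, determines the correction. The known results for massless partons and for slow heavy quarks are its two end points. The correction is gauge independent and lowers the energy of every state above the chemical potential.

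The asymptotic dispersion relation contains the term $-g^2C_Fm\,m_\infty/2\pi$. The absence of a linear mass term noted in \cite{SBK} is thus special to one loop. The new term does not, however, justify the positive linear term of quasi-particle models, and it cancels in the quark number density (Appendix C). The corresponding mass dependence of the soft branches, and the region $k\gtrsim m/g$ for heavy quarks, remain to be calculated.

\appendix

\section{Quark propagator and power counting}

Two-loop diagrams with soft gluons are of order $g^3T$, like the shift calculated above. We show here, by the usual HTL power counting \cite{BP}, that they affect only the damping at this order.

Write the positive-energy retarded propagator as $-i\theta(t)\exp[-iEt+C(t)]$ and expand $C$ in loops, with an infrared cutoff between $g^2T$ and $gT$. The part of the one-loop term that grows with time is $-i\Sigma t$. Mixing with negative-energy spinors is of second order in the self-energy and contributes $g^4T$. The other contributions can be classified by their momenta.

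{\em Hard loops.} These give a series in $g^2$. Their first effect on the energy is (\ref{delta2}). This shift is common to external and internal quark lines, so it cancels in the energy denominators of soft diagrams, up to a relative change $O(g^2)$ of the velocity. The couplings of a hard quark to soft gluons are also corrected at relative order $g^2$. The same holds for the HTL action, with one exception: at non-zero density there are vertices of relative order $g$ that are odd under charge conjugation \cite{BodekerLaine}. These have at least three gluon legs.

{\em Soft quarks.} They occur only for $m\lesssim gT$. Having no Bose enhancement, they contribute $g^2q^2/E\sim g^4T$ to the energy of a hard quark.

{\em Soft gluons.} Each loop of momentum $q$ costs at most $g^2n_B(q)\simeq g^2T/q$. An $L$-loop contribution to $C/t$ is therefore at most of order
\begin{equation}
q\,(g^2T/q)^L .
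\end{equation}
This order is reached only if all quark propagators and vertices are eikonal and the number of Bose factors is maximal, so that the soft field is classical. Any departure from these approximations costs a factor $q/E$ or $q/T$. The sum of all leading terms multiplies the free propagator by
\begin{equation}
W(t)=\frac{1}{N_c}\Big\langle{\rm tr}\,{\cal P}\exp\Big(ig\int_0^tdt'\,v\cdot A(t',{\bf v}t')\Big)\Big\rangle,
\end{equation}
averaged in the classical HTL ensemble \cite{BI}. Charge conjugation, $A\to-A^{T}=-A^*$, leaves this ensemble and the gauge condition invariant. This is true also for $\mu_f\neq0$, since (\ref{speed}) involves only the sum of quarks and antiquarks. It maps the ordered exponential to its complex conjugate. Hence $W(t)$ is real, and the leading terms produce no phase at any loop order.

Contributions to the energy are consequently at most of order
\begin{equation}
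\frac{q^2}{T}\Big(\frac{g^2T}{q}\Big)^L .
\label{count}
\end{equation}
For $q\sim gT$ this is $g^{L+2}T$, so only $L=1$ contributes at order $g^3$. The charge-conjugation odd vertices require $L\ge2$ and carry their own factor $g$, so they enter at $g^4T$. Lowering the cutoff to the magnetic scale $q\sim g^2T$ makes (\ref{count}) equal to $g^4T$ for every $L$. Non-perturbative magnetic physics thus affects the energy only at the next order. Finally, the phase of the residue is $O(g^2)$, up to logarithms, and over a lifetime it is equivalent to an energy $g^4T$. This establishes (\ref{def}).

For very slow quarks the error estimate changes. Landau damped magnetic modes have frequencies $q^3/m_D^2$, which reach the damping rate $g^2T$ at $q\sim g^{4/3}T$. A moving quark sees the larger frequency $vq$, unless $v\lesssim g^{2/3}$. In that range the damping cannot be treated as small for these modes. Their total contribution is of order $g^2Tq/E\sim g^{10/3}T$, which is still beyond the order calculated.

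\section{Bounds on the functions $\M$ and $\R$}

{\em Upper bound on $\M$ and positivity of $\R$.} The set
\begin{equation}
{\cal C}=\{z:\Re\sqrt z\le1\}=\{a+ib:\ a\le1-b^2/4\}
\end{equation}
is convex and contains $(-\infty,0]$. It therefore contains $\ell(y)$ for $y>1$. It also contains $\ell(y)$ for $0<y<1$, because $1-y\artanh y\le1-y^2\le1-\pi^2y^2/16$. Averaging over speeds gives $\Pi_L/m_D^2\in{\cal C}$, that is, $\lambda_L\le m_D$. Moreover $\lambda_T>0$ for $0<x<1$, since $\Im\Pi_T\ne0$ there. Equations (\ref{M}) and (\ref{R}) now give $\M<m_D$ and $\R>0$ for $v>0$. Also $\R(0)=\eta m_D/2>0$.

{\em Auxiliary bounds.} The quantities $x^2\Pi_L/3\omega_{pl}^2$ and $\Pi_T/\omega_{pl}^2$ are probability averages, with weight $u^2/\langle u^2\rangle$, of $y^2\ell(y)$ and $\tau(y)$ at $y=x/u\ge x$. By the preceding paragraph, $y^2\ell(y)\in{\cal C}$. For $0<y<1$, the inequalities $y\le\artanh y\le y/(1-y^2)$ give
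\begin{equation}
\frac32y^2(2-y^2)\le\Re\tau\le3y^2,\qquad|\Im\tau|\le3(1-y^2).
\end{equation}
Together with $1\le\tau\le3/2$ for $y\ge1$, this shows that $|\tau|\le3$ for all $y>0$ and $\Re\tau\ge1$ for $y\ge2/3$. Since $\Re z\le(\Re\sqrt z)^2\le|z|$, we conclude that
\begin{equation}
\fl \lambda_L\le\frac{\sqrt3\,\omega_{pl}}{x},\qquad
\lambda_T\le\frac{\sqrt3\,\omega_{pl}}{\sqrt{1-x^2}},\qquad
\lambda_T\ge\frac{\omega_{pl}}{\sqrt{1-x^2}}\quad\mbox{if }x\ge\frac23 .
\label{aux}
\end{equation}

{\em Positivity of $\M$ for $2/3\le v<1$.} From (\ref{Mtail}) and (\ref{aux}),
\begin{equation}
v\M\ge\omega_{pl}\big(\arccos v+\sqrt3\ln v\big).
\end{equation}
The bracket is concave, vanishes at $v=1$, and exceeds $0.13$ at $v=2/3$. It is therefore positive on the interval.

{\em Positivity of $\M$ for $0<v\le2/3$.} We deform the segment $[-v,v]$ into the semicircle $x=ve^{i\theta}$. This gives
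\begin{equation}
\int_0^v\lambda_L\,dx=\frac{\omega_{pl}}{2}\int_0^\pi d\theta\,\Re\sqrt Z,\qquad
Z=-\frac{x^2\Pi_L(x)}{\omega_{pl}^2}.
\end{equation}
By (\ref{ltau}), $Z$ is a probability average of $(1+re^{i\varphi})^{-1}$, where $\varphi=\pi-2\theta$ and $0\le r=u^2s^2/v^2\le v^{-2}$. Each of these numbers lies in the convex sector between the angles $0$ and $-\varphi$, and so does $Z$. The root is therefore the principal one, by continuity from $\theta=\pi/2$. In addition,
\begin{equation}
\Re\frac{e^{i\varphi/2}}{1+re^{i\varphi}}
=\frac{(1+r)\cos(\varphi/2)}{|1+re^{i\varphi}|^2}\ge\frac{\sin\theta}{1+v^{-2}} .
\end{equation}
Thus $|Z|\ge\sin\theta/(1+v^{-2})$, and
\begin{equation}
\Re\sqrt Z\ge|Z|^{1/2}\cos\frac{\varphi}{2}\ge\frac{v\sin^2\theta}{\sqrt{1+v^2}} .
\end{equation}
Inserting this and the upper bound on $\lambda_T$ into (\ref{M}), we obtain
\begin{equation}
\frac{v\M}{\omega_{pl}}\ge\frac{\pi}{4}\frac{v}{\sqrt{1+v^2}}
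-\sqrt3\,\big(\arcsin v-v\sqrt{1-v^2}\big).
\end{equation}
The right-hand side is concave, vanishes at $v=0$, and exceeds $0.03$ at $v=2/3$. It is therefore positive on the interval. This completes the proof of (\ref{bounds}).

\section{Quark number density}

Through order $g^3$, the quark number density is that of free quasi-particles with shifted energies \cite{BIR,BIRR}. Its $g^3$ term is also known independently from the ring contribution to the pressure, $p_3=(N_c^2-1)Tm_D^3/12\pi$ \cite{Kapusta}. Comparing the two tests (\ref{main}) at arbitrary $m/T$.

Let $n=n_F(E-\mu)$. The quarks of the flavour considered contribute
\begin{equation}
N_3^+=2N_c\int_{\bf k}n'\,\frac{\delta_3}{2E}.
\end{equation}
We use $n'\tanh[(E-\mu)/2T]=-Tn''$ and the relation (\ref{relation}). An integration by parts, whose boundary terms vanish, gives
\begin{eqnarray}
N_3^+&=&\frac{g^2C_FN_cT}{8\pi^3}\int_m^\infty dE\,
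\Big\{n''kE\M-n'\frac{d}{dE}\big[kE(m_D-\M)\big]\Big\}\nonumber\\
&=&\frac{(N_c^2-1)\,Tm_D}{8\pi}\,g^2\int_{\bf k}n'' .
\end{eqnarray}
Subtracting the antiquarks and comparing with (\ref{speed}), we find
\begin{equation}
N_3^+-N_3^-=\frac{(N_c^2-1)\,Tm_D}{8\pi}\frac{\partial m_D^2}{\partial\mu}
=\frac{\partial p_3}{\partial\mu},
\end{equation}
as required. This checks the Pauli factor and the relation between $\R$ and $\M$ for all masses and chemical potentials. The function $\M$ itself drops out, and the term linear in $m$ in (\ref{linear}) drops out with it. A thermodynamic calculation must therefore use the full momentum dependence in (\ref{main}). The asymptotic form (\ref{asymptotic}) alone would produce a spurious term linear in the quark mass.

\end{document}
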